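\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title{The unoriented universal pairing in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gluing compact $3$-manifolds along a common boundary defines the universal pairing of Freedman, Kitaev, Nayak, Slingerland, Walker and Wang. Calegari, Freedman and Walker proved that it is positive for oriented manifolds. We prove positivity for all compact $3$-manifolds, orientable or not, including those with two-sided projective planes. More precisely, closed $3$-manifolds admit a total order in which the gluing of two distinct fillings of a surface is smaller than one of their doubles. We also disprove the codimension one case of the original positivity conjecture: the pairing for surfaces embedded in $3$-manifolds has null vectors, already in the $3$-ball.
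\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the universal pairing of three-dimensional topological field theory in two settings left open by the oriented theory: unoriented manifolds, and manifolds containing an embedded surface. The statements come first, followed by their relation to earlier work.

Let $S$ be a closed surface, possibly disconnected or non-orientable. A \emph{filling} of $S$ is a compact $3$-manifold $A$ with an identification $\partial A=S$. Two fillings are \emph{equivalent} if the identity of $S$ extends to a homeomorphism between them. We write $AB=A\cup_S B$, so that $AA$ is the double of $A$. The \emph{unoriented universal pairing} is
$$
\Big\langle \sum_i a_iA_i,\ \sum_j b_jB_j\Big\rangle=\sum_{i,j}a_i\overline{b_j}\,A_iB_j .
$$
It is defined on the complex vector space spanned by equivalence classes of fillings, and takes values in the one spanned by homeomorphism classes of closed $3$-manifolds. A pairing is \emph{positive} if $\langle v,v\rangle=0$ implies $v=0$.

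\begin{theorem}[Corollary~\ref{main cor} below]\label{intro positive}
There is a total order on the homeomorphism classes of closed $3$-manifolds such that
$$
AB<\max(AA,BB)
$$
for any two inequivalent fillings $A,B$ of any closed surface. In particular, the unoriented universal pairing is positive.
\end{theorem}

\begin{remark}
The oriented analogue is the main theorem of \cite{CFW}, and we use it. It does not formally imply Theorem~\ref{intro positive}, because orientation covers lose information. For example, a torus has three inequivalent fillings by the product of a M\"obius band and a circle, and their orientation covers are equivalent.
\end{remark}

We deduce Theorem~\ref{intro positive} from a rigidity statement about two fillings at a time. Call the pair $(A,B)$ \emph{balanced} if
$$
AA\sqcup BB\cong AB\sqcup AB .
$$

\begin{theorem}[Theorem~\ref{rigidity} below]\label{intro rigidity}
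Two fillings without closed components that form a balanced pair are equivalent.
\end{theorem}

For instance, a twisted double $A\cup_\theta A$ is homeomorphic to $AA$ only if $\theta$ extends over $A$.

The proof has three main steps. Orientation covers let us match the geometric decompositions of $A$ and $B$ along $S$. A count of colorings and finite gauge fields then identifies the rigid parts of $A$ and $B$, and identifies the remaining pieces up to profinite completion. Finally, we show that each remaining piece is determined by its profinite fundamental groupoid relative to its boundary.

\subsection{Embedded surfaces}
The same construction applies to pairs consisting of a manifold and a submanifold, and to submanifolds of a ball. Conjecture~2.2 of \cite{FKN} asserts that in ambient dimension three all of these pairings are positive.

\begin{theorem}[Corollary~\ref{counterexample} below]\label{intro counter}
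The conjecture is false in codimension one. There are two inequivalent oriented surfaces in the $3$-ball, with the same boundary, whose difference $v$ satisfies $\langle v,v\rangle=0$.
\end{theorem}

We do not treat the case of codimension two.

\subsection{Field theory and earlier work}
A unitary topological field theory sends a vector with $\langle v,v\rangle=0$ to zero. Null vectors therefore limit what any such theory can detect. The paper \cite{FKN} proved positivity in dimensions at most two and found null vectors in dimension four. Higher dimensions were studied by Kreck and Teichner \cite{KT}. The unoriented pairing was proposed in \cite[Remark~2.4]{FKN}, where its positivity is noted in dimensions at most two. The three-dimensional theorem of \cite{CFW} is confined to oriented manifolds.

Finite gauge theory and positivity for graphs both play a role in \cite{CFW}. Our counting argument adapts Lov\'asz's cancellation theorem \cite{Lo} and the reflection positivity of homomorphism counts \cite{FLS}. For the profinite rigidity of closed orientable Seifert manifolds, see Wilkes \cite{Wi}. Theorem~\ref{intro counter} rests on the observation that gluing can force a stabilization. The same mechanism produces null vectors for $2$-complexes in \cite{KKN}.

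\subsection{Summary of sections}
Section~\ref{s:rec} gathers the tools we need. Section~\ref{s:irr} proves Theorem~\ref{intro rigidity} for irreducible manifolds with incompressible boundary. Section~\ref{s:all} removes these hypotheses and deduces Theorem~\ref{intro positive}. Section~\ref{s:def}, which is independent of the others, proves Theorem~\ref{intro counter}.

\section{Recollections}\label{s:rec}

Manifolds are compact and piecewise linear. In our dimensions the smooth theory is the same. Incompressible means $\pi_1$-injective, and $P^2$ is the real projective plane. A \emph{cone} is the orbifold $D^3/\{\pm1\}$. A \emph{singular manifold} is a compact $3$-orbifold whose only singular points are interior cone points. It is \emph{$P^2$-irreducible} if every sphere bounds a ball and every two-sided $P^2$ bounds a cone. Fundamental groups are taken in the orbifold sense.

\subsection{The oriented pairing}

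\begin{theorem}[{\cite[Theorem A]{CFW}}]\label{cfw}
For every closed oriented surface, the pairing $(U,V)\mapsto U\cup\overline V$ of oriented fillings, with values in the span of closed oriented $3$-manifolds, is positive.
\end{theorem}

The orientation cover $\wt A$ of a singular manifold $A$ is a canonically oriented manifold, bounded by the orientation cover of $\partial A$.

\begin{lemma}\label{covers}
Let $(A,B)$ be a balanced pair of singular manifolds with boundary $S$ and no closed components. Then there is a homeomorphism $\psi:\wt A\to\wt B$ that is the identity on $\wt S$.
\end{lemma}

\begin{proof}
The orientation cover of $AB$ is the oriented gluing of $\wt A$ and $\wt B$. Put $U=\wt A\sqcup\wt B$ and $V=\wt B\sqcup\wt A$. All four oriented gluings of $U$ and $V$ are the orientation cover of $AA\sqcup BB$. Thus $U-V$ is null, and $U=V$ by Theorem~\ref{cfw}. Restrict to the components that meet the first copy of $\wt S$.
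\end{proof}

\subsection{Projective planes}
Let $A$ be an irreducible manifold. A \emph{complete system} in $A$ is a maximal family of disjoint two-sided projective planes in the interior, parallel neither to each other nor to the boundary. Complete systems are finite and unique up to isotopy (see \cite{Ne}). Indeed, a two-sided curve in $P^2$ bounds a disc, so two systems can be made disjoint by an innermost disc argument.

Cut $A$ along a complete system and cone off all boundary projective planes. This gives a $P^2$-irreducible singular manifold $A^\flat$. Every homeomorphism of $P^2$ is isotopic to the identity. So $A$ is recovered from $A^\flat$ together with the record of which plane each singular point came from.

By the equivariant sphere theorem \cite{Du}, the orientation cover of $A^\flat$ is irreducible.

\subsection{Geometric decompositions}
An \emph{$I$-bundle} will mean a connected mapping cylinder of a quotient $\Sigma\to\Sigma/\iota$, where $\iota$ is an involution of a surface with at most isolated fixed points. It is \emph{flat} if $\Sigma$ consists of tori or Klein bottles. Consider a connected $P^2$-irreducible singular manifold with nonempty, aspherical, incompressible boundary. If its fundamental group is virtually solvable, it is finitely covered by $T^2\times I$, and hence is a flat $I$-bundle \cite{MS}.

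In the next statement, orbifolds may have mirrors. It combines the toric splitting theorem (\cite{BS}, see also \cite[Theorem~2.6]{Fa}), equivariant geometrization \cite{Th,MS,DL}, Mostow--Prasad rigidity, and the rigidity of Seifert fiberings \cite{LR}.

\begin{theorem}\label{geom}
Let $O$ be a closed connected $3$-orbifold, finitely covered by a Haken manifold, whose fundamental group is not virtually solvable.
\begin{enumerate}
\item Disjoint two-sided incompressible Euclidean $2$-suborbifolds cut $O$ into finite volume hyperbolic pieces, Seifert pieces with base of negative Euler characteristic, and \emph{walls}. A wall is a regular neighborhood of a closed Euclidean $2$-suborbifold, one-sided or two-sided. Each cutting surface has a wall on exactly one side. In the universal cover, the fiber directions on the two sides of a wall never agree.
\item Such a \emph{geometric decomposition} is unique up to isotopy. A decomposition is geometric if and only if its preimage in a finite cover is.
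\item A homeomorphism between hyperbolic (respectively Seifert) pieces induces the same outer isomorphism of fundamental groups as an isometry (respectively a fiber-preserving homeomorphism).
\end{enumerate}
\end{theorem}

In a Seifert fibered singular manifold, each exceptional fiber has one of three local models.
\begin{itemize}
\item A fibered solid torus.
\item The quotient of $D^2\times\RR/\ZZ$ by $(z,t)\mapsto(-z,-t)$. This is two cones joined along a disc.
\item The quotient by $(z,t)\mapsto(\bar z,t+\frac12)$. Such fibers lie over the reflector arcs and circles of the base.
\end{itemize}
Any other local group in $O(2)\times O(2)$ has a nontrivial element fixing a curve. We call fibers of the first two types \emph{isolated}.

We also use three standard facts about surfaces whose components have negative Euler characteristic (see \cite{Zi} for the second).
\begin{itemize}
\item[(S1)] A homeomorphism is isotopic to the identity if some lift to the orientation cover is homotopic to the identity.
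\item[(S2)] Homotopic involutions are conjugate by a homeomorphism isotopic to the identity.
\item[(S3)] Two systems of disjoint essential two-sided curves are isotopic if their preimages in the orientation cover are.
\end{itemize}

\subsection{Profinite groupoids}
We need the following facts.
\begin{itemize}
\item[(P1)] The mod $2$ cohomology ring of a closed aspherical surface is that of the profinite completion of its fundamental group \cite{GJZ}.
\item[(P2)] In a free product of finitely many profinite groups $G_i$, every finite subgroup is conjugate into a factor. Moreover $gG_ig^{-1}\cap G_j=1$ unless $i=j$ and $g\in G_i$ \cite{HR}.
\item[(P3)] A nonabelian free profinite group has no nontrivial closed abelian normal subgroup \cite[Chapter~8]{RZ}.
\end{itemize}

A \emph{marked groupoid} is a groupoid with finitely many objects and finitely generated automorphism groups, together with finitely many labelled tuples of morphisms, called \emph{marks}. Objects are marked by way of their identity morphisms. A \emph{map} is a functor sending marks to marks with the same label.

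Let $\cG/n$ be the quotient of $\cG$ in which each automorphism group is divided by the intersection of its normal subgroups of index at most $n$. The \emph{completion} $\widehat\cG$ is the inverse limit of these finite groupoids. Both carry the images of the marks. The next lemma is a relative form of the argument of \cite{Lo}.

\begin{lemma}\label{lovasz}
Let $\cG_0\to\cG$ and $\cG_0\to\cG'$ be maps of marked groupoids. Suppose that every map from $\cG_0$ to a finite marked groupoid has equally many extensions to $\cG$ and to $\cG'$. Then $\widehat\cG\cong\widehat{\cG'}$ as marked profinite groupoids under $\cG_0$.
\end{lemma}

\begin{proof}
A map to a finite marked groupoid $\cF$ factors through a smallest subgroupoid with a smallest set of marks. Call the map \emph{generating} if this is all of $\cF$. By induction on the size of $\cF$, the numbers of generating extensions also agree. Hence there are generating maps $\cG'\to\cG/n$ and $\cG\to\cG'/n$ under $\cG_0$.

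Both maps are surjective on objects, so both are bijective on objects. Their images are then subgroupoids, so they are surjective on morphisms and on marks. They factor through $\cG'/n$ and $\cG/n$ respectively, and by finiteness the induced maps are isomorphisms. The isomorphisms $\cG/n\cong\cG'/n$ under $\cG_0$ thus form an inverse system of nonempty finite sets. An element of its limit is the required isomorphism. It preserves marks because there are finitely many of them.
\end{proof}

Let $W,W'$ be connected surfaces or singular manifolds, with their boundaries and their singular sets identified. Take as base points the singular points and a finite set meeting each boundary component. A \emph{profinite equivalence} $W\to W'$ is an isomorphism of completed fundamental groupoids that fixes the base points, the paths in the boundary, and the isotropy involution at each singular point. Its existence does not depend on the base points chosen in the boundary.

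\section{Gluing irreducible manifolds}\label{s:irr}

\begin{theorem}\label{irreducible}
Let $S$ be a closed surface with no spherical component. Let $A,B$ be irreducible fillings of $S$ with incompressible boundary and no closed components. If $(A,B)$ is balanced, then $A$ and $B$ are equivalent.
\end{theorem}

\begin{proof}
\emph{Step 1: projective planes.}
The components of $A$ homeomorphic to $P^2\times I$ define a partial matching of the components of $S$, and so do those of $B$. The components $P^2\times S^1$ of $AB$ correspond to the closed alternating cycles of the two matchings. Each cycle uses an edge of each matching, so balance forces the matchings to coincide. These product components of $A$ and $B$ are therefore equivalent, and we discard them. Replacing $(A,B)$ by $(A\sqcup B,B\sqcup A)$, we may also assume
$$
AA\cong AB\cong BB .
$$

In each of these three manifolds, complete systems of the two halves and the projective planes in $S$ together form a complete system. Indeed, any further two-sided $P^2$ can be isotoped off $S$ by innermost discs. A product region between two planes contains no aspherical component of $S$, so an innermost one would lie in one half.

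Put $X=A^\flat$ and $Y=B^\flat$. From now on $S$ denotes their common boundary, which is aspherical. A \emph{plane} means a member of a complete system or a projective plane in $\partial A$. We have homeomorphisms $XX\cong XY\cong YY$ that preserve the incidence between singular points and planes. It suffices to find a homeomorphism $X\to Y$, fixed on $S$, that preserves this incidence and fixes the planes in $\partial A$.

Cancelling closed components shows that the bounded parts of $X$ and $Y$ form a balanced pair. Lemma~\ref{covers} gives a homeomorphism $\psi$ between their orientation covers, fixed on $\wt S$. It also follows that each component of $XY$ meeting $S$ is homeomorphic to the double of a bounded component of $X$ or $Y$.

Call a closed component of $X$ or $Y$ \emph{inert} if it is not homeomorphic to such a double. Call a non-inert component \emph{flat} if its fundamental group is virtually solvable. A flat component is a flat $I$-bundle or the double of one, and $\psi$ matches the bounded flat components. Every closed component of $X$ or $Y$ has a singular point.

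\medskip
\emph{Step 2: matching the decompositions.}
Give each remaining component of $X$ and $Y$ its geometric decomposition, regarding $S$ as a mirror. The cutting surfaces are tori, Klein bottles, annuli and M\"obius bands. They meet $S$ in essential two-sided curves. They miss the tori and Klein bottles of $S$. Otherwise a subgroup $\ZZ^2$ would translate along a line in the dual tree, whereas every such subgroup is conjugate into a piece.

By uniqueness, $\psi$ carries the lifted decomposition of $\wt X$ to one isotopic to that of $\wt Y$. By (S3) we may assume that the two curve systems on $S$ coincide. Isotope $\psi$ so that it carries pieces to pieces. Its restriction to $\wt S$ is then isotopic to the identity through homeomorphisms preserving the curves. After a correction in a collar, $\psi$ is again fixed on $\wt S$.

The two decompositions now fit together in $XY$. The map $\id\cup\psi$ identifies the preimage of the result with the geometric decomposition of the cover of $XX$. So we have obtained the geometric decomposition of $XY$. Next we match the structures on the pieces that meet $S$. We call the intersection of a piece with $S$ its \emph{trace}.

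The trace of a hyperbolic piece is totally geodesic. On the cover of the piece, $\psi$ is homotopic to an isometry $\psi'$. The restriction of $\psi'$ to the lifted trace is homotopic to the identity, so it commutes with the deck involution. It descends to an isometry between the two metrics on the trace, which is isotopic to the identity by (S1). After an isotopy of the metric on $Y$, the two metrics agree along $S$ and $\psi'$ is fixed on $\wt S$.

The trace of a Seifert piece is either a union of fibers or transverse to the fibers. The same alternative holds in $X$ and $Y$, since $\psi$ preserves the fiber subgroups of the mirrored pieces.
\begin{itemize}
\item In the first, \emph{vertical}, case the two fibrations of the trace have homotopic regular fibers. We isotope them to agree.
\item In the second, \emph{horizontal}, case the two pieces are $I$-bundles, given by involutions $\iota_X,\iota_Y$ of the trace. The involutions of the lifted $I$-bundles are homotopic, because $\psi$ is fixed on $\wt S$. By (S1) and (S2) we may assume $\iota_X=\iota_Y$.
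\end{itemize}
In both cases the structures glue to a Seifert fibration of the corresponding piece of $XY$.

\medskip
\emph{Step 3: the rigid part.}
Cut each Seifert piece further along the boundaries of fibered neighborhoods of its isolated exceptional fibers. Such a neighborhood meets $S$ only in the horizontal case. It then consists of two cones joined along a disc in $S$, and we use the same disc for $X$ and $Y$. Call what is left of a Seifert piece its \emph{body}.

In each of $XX$, $XY$, $YY$, let $R$ be the union of the hyperbolic pieces and of inner collars of the boundaries of the bodies. Let $E$ be the closure of the complement of $R$ and the inert components. We choose the collars in $X$ and $Y$, compatibly along $S$, so that $R$ and $E$ are unions of halves $R_X,R_Y$ and $E_X,E_Y$. The components of $E$ are of four \emph{kinds}: flat components, walls, neighborhoods of exceptional fibers, and bodies with their collars removed. We now triangulate $R_X$ and $R_Y$.

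Let $H$ be the disjoint union of the orientation covers of the hyperbolic pieces of $XX$, $XY$ and $YY$, with all cusps truncated along tori of the same small area. Its isometry group is finite. Choose an invariant triangulation, subdivided until fixed sets are full subcomplexes and quotients are simplicial. It descends to the hyperbolic pieces. The reflections of the doubles and the maps $\id\cup\psi'$ and $\psi'\cup\id$ are isometries between components of $H$. Hence the traces are subcomplexes, and each hyperbolic piece of $X$ or $Y$ receives the same triangulation wherever it occurs.

Now let $T$ be a boundary component of a body in $XX$, $XY$ or $YY$. If $T$ is a torus, we define a positive definite quadratic form $q$ on $H_1(T;\ZZ)$. Let $h$ be the class of the fiber.
\begin{itemize}
\item If $T$ bounds an exceptional solid torus with meridian $m$, put $q(\gamma)=(\gamma\cdot h)^2+(\gamma\cdot m)^2$.
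\item Otherwise look across the adjacent wall in the universal cover. If a Seifert piece lies there, use the same formula with $m$ the primitive class in its fiber direction. If a cusp lies there, use the flat metric of area one that it induces on $T$.
\end{itemize}
This form is preserved by homeomorphisms that respect the decomposition. It can also be computed in the orientation cover, to which $T$ lifts.

For each isometry class of forms that occurs, fix a model torus $\RR^2/\ZZ^2$ with a fine triangulation invariant under the finite group of linear isometries. Also fix a model Klein bottle, which is the double of a triangulated M\"obius band and on which all four mapping classes are simplicial. A subdivided square grid will do. Call a triangulation of $T$ \emph{standard} if it is pulled back from a model by a homeomorphism, which must preserve $q$ when $T$ is a torus. A homeomorphism between standard surfaces, preserving $q$ in the torus case, is isotopic to a simplicial isomorphism.

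Give each $T$ that misses $S$ a standard triangulation. Suppose instead that $T\subset XY$ meets $S$. Using $\psi$ and Step 2, we see that $T=T_X\cup T_Y$ is a union of two annuli or of two M\"obius bands. Choose a homeomorphism $\theta:T_X\to T_Y$ fixed on the boundary. For annuli, take the one induced by $\psi$ on a lift, so that $\id\cup\theta$ and $\theta\cup\theta$ preserve $q$. The form $q$ on a doubled annulus is invariant under the reflection. So in both cases we can triangulate $T_X$ as one half of a model. Transport this triangulation by $\theta$. Then $T_XT_X$, $T_XT_Y$ and $T_YT_Y$ are all standard. Finally, triangulate each collar $T\times I$ by barycentrically subdividing the product cells.

We claim that the homeomorphisms $XX\cong XY\cong YY$ can be chosen to be simplicial on $R$ and to preserve kinds, without changing their effect on singular points. First isotope them to respect the geometric decompositions. Then replace them by isometries on the hyperbolic pieces and by fiber-preserving maps on the Seifert pieces, using Theorem~\ref{geom}(3). The singular points of a piece correspond to the conjugacy classes of involutions in its group, so the effect on them is unchanged. Peripheral subgroups are self-normalizing and pairwise non-conjugate, so the maps on the boundary change only by an isotopy. We absorb this isotopy in the walls. A last isotopy makes the maps respect the exceptional neighborhoods and be simplicial on the collars.

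\medskip
\emph{Step 4: counting.}
For $Z$ one of $X,Y,XX,XY,YY$, define a marked groupoid $\cG_Z$. Its objects are the vertices of $R$, the singular points, the planes, and one \emph{auxiliary} point on each component of $S$ contained in $E$. Its morphisms are the identities and the homotopy classes of paths in $E$. The marks are as follows, with different labels for different types:
\begin{itemize}
\item the ordered vertex sets of the simplices of $R$;
\item the oriented edges of $R\cap E$, as morphisms;
\item the isotropy involutions of the singular points in $E$;
\item the incident pairs of a singular point and a plane;
\item each non-auxiliary object in $E$, labelled by the kind of its component;
\item for each inert component, all enumerations of its singular points induced by homeomorphisms from a fixed model with enumerated singular points, labelled by the model.
\end{itemize}
Let $\cG_S$ be the unmarked groupoid whose objects are the objects lying in $S$ and the planes in $\partial A$, and whose morphisms are the identities and the classes of paths in $S\cap E$. By van Kampen's theorem, $\cG_{XY}$ is the pushout of $\cG_X$ and $\cG_Y$ along $\cG_S$. The same holds for the doubles.

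Let $\cF$ be a finite marked groupoid, and let $n(z)$ be the number of its morphisms with source $z$. For $Z=XX,XY,YY$ put
$$
N(Z)=\sum_{\phi:\,\cG_Z\to\cF}\ \prod_{p\text{ auxiliary}} n(\phi(p))^{-1}.
$$
Auxiliary points carry no marks. Adding one to a component of $E$ that already contains an object multiplies the number of choices by exactly the factor that the weight cancels. So $N(Z)$ does not depend on the auxiliary points, and Step 3 gives $N(XX)=N(XY)=N(YY)$.

For $\sigma:\cG_S\to\cF$, let $N_X(\sigma)$ and $N_Y(\sigma)$ be its numbers of extensions to $\cG_X$ and $\cG_Y$. Let $w(\sigma)>0$ be the weight above. Then
$$
\sum_\sigma w(\sigma)\big(N_X(\sigma)-N_Y(\sigma)\big)^2=N(XX)-2N(XY)+N(YY)=0 .
$$
By Lemma~\ref{lovasz} there is an isomorphism $\Phi:\widehat\cG_X\to\widehat\cG_Y$ under $\cG_S$.

\medskip
\emph{Step 5: realizing $\Phi$.}
The map $\Phi$ preserves incidence and fixes the planes in $\partial A$. On the singular points of the inert components it is induced by a homeomorphism. It also gives a simplicial isomorphism $R_X\to R_Y$ fixed on $R\cap S$.

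To each component $W$ of $E_X$, the map $\Phi$ assigns a component $W'$ of $E_Y$ of the same kind and with the same trace. The simplicial isomorphism and the identity of $S$ identify $\partial W$ with $\partial W'$. Since $\Phi$ respects the marked edges and the paths in $S\cap E$, it restricts to a profinite equivalence $W\to W'$. It remains to extend the identifications of boundaries and singular points over $W$.

Call a connected singular manifold a \emph{singular handlebody} if disjoint discs cut it into balls and cones. This class includes the exceptional neighborhoods and their halves, and the $I$-bundles whose base has boundary. It also includes the vertical pieces whose base has positive Euler characteristic, which are solid tori and solid Klein bottles. All components of $E_X$ and $E_Y$ are $P^2$-irreducible with residually finite group. So if $W$ or $W'$ is a singular handlebody, Proposition~\ref{pieces}(a) below applies.

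The other walls and the bounded flat components are flat $I$-bundles, and part (b) applies. The closed flat components are covered by part (c). A horizontal piece with closed base is a whole component of $X$ without singular points, and it is equivalent to $W'$ because $\iota_X=\iota_Y$.

In the remaining case, $W$ and $W'$ are Seifert manifolds that are vertical or disjoint from $S$. Part (d) applies once we know that $\Phi$ matches the closures of the fiber subgroups. In the vertical case this holds because $W$ and $W'$ share a regular fiber in $S$. In the disjoint case the base has negative Euler characteristic. Its group is then a nontrivial free product and is virtually nonabelian free. By (P3) a closed abelian normal subgroup of its completion is finite, and by (P2) it is trivial. So the closure of the fiber subgroup is the largest closed abelian normal subgroup, and $\Phi$ preserves it.
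\end{proof}

\begin{prop}\label{pieces}
Let $\Phi:W\to W'$ be a profinite equivalence of connected $P^2$-irreducible singular manifolds with residually finite groups. Assume one of the following.
\begin{itemize}
\item[(a)] $W$ is a singular handlebody.
\item[(b)] $W$ and $W'$ are flat $I$-bundles.
\item[(c)] $W$ and $W'$ are doubles of flat $I$-bundles and have singular points.
\item[(d)] $W$ and $W'$ are Seifert manifolds with nonempty boundary, no isolated exceptional fibers, and bases of nonpositive Euler characteristic, and $\Phi$ matches the closures of the fiber subgroups.
\end{itemize}
Then there is a homeomorphism $W\to W'$ fixed on the boundary and on the singular points.
\end{prop}

\begin{proof}
We are free to change the identification of the boundaries by an isotopy.

\smallskip
(a) Choose discs that cut $W$ into balls and cones. By residual finiteness their boundaries are null-homotopic in $W'$, so they bound disjoint discs there by Dehn's lemma. By $P^2$-irreducibility these discs cut $W'$ into balls and cones as well. Extend the identity over the discs, and then over the balls and cones.

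The isotropy involution of each cone is conjugate to a one-sided curve in its boundary, which we can draw in $\partial W$. Distinct singular points have distinct classes in $H_1(W;\ZZ/2)$. Hence the extension agrees with $\Phi$ on singular points.

\smallskip
(b) Let $\iota,\iota'$ be the two involutions of $\Sigma=\partial W$. If $\Sigma$ is disconnected, $\iota$ acts on fundamental groups as conjugation by a path joining the two components. If $\Sigma$ is connected, it acts as conjugation by an element outside the index two subgroup $\pi_1\Sigma$. Thus $\Phi$ shows that $\iota$ and $\iota'$ agree on $H_1(\Sigma;\ZZ/n)$ for all $n$. Mapping classes of tori and Klein bottles are detected by integral homology, so $\iota$ and $\iota'$ are isotopic. This settles the disconnected case.

If $\Sigma$ is connected, we must conjugate $\iota$ to $\iota'$ by a homeomorphism that is isotopic to the identity and matches the fixed points as prescribed. We may assume that both involutions are affine. On a torus there are three possibilities.
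\begin{itemize}
\item A translation by a half-period $v$. Here $2v$ generates the kernel of $H_1(\Sigma;\ZZ/2)\to H_1(W;\ZZ/2)$, so $v$ is the same for $\iota$ and $\iota'$.
\item A glide reflection. It is determined by its linear part, up to conjugation by a translation.
\item The map $-1$, up to conjugation by a translation. The isotropy involution at a fixed point $p$ has class $(2p,1)$ in $H_1(W;\ZZ/2)=H_1(\Sigma;\ZZ/2)\oplus\ZZ/2$. So the prescribed bijection of fixed points preserves differences, and a translation realizes it.
\end{itemize}

Write the Klein bottle as the quotient of $\RR^2$ by $(x,y)\mapsto(x+1,-y)$ and $(x,y)\mapsto(x,y+1)$. Its affine involutions without fixed circles are
$$
(x,y)\mapsto(x,y+\tfrac12)\qquad\text{and}\qquad (x,y)\mapsto(s-x,y+\tfrac12),\quad s\in\RR .
$$
The two types are not isotopic. The first is free. Those of the second type are conjugate to each other by translations in $x$, and each has two fixed points. Translation by $1$ commutes with such an involution and exchanges its fixed points. So either bijection is realized.

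\smallskip
(c) By the list in (b) there are two such doubles, with eight and four singular points. Hence we may assume $W=W'$, and we must realize the permutation of the singular points given by $\Phi$.

The first double is $T^3/\{\pm1\}$. As in (b), mod $2$ homology shows that the permutation is an affine map of $(\ZZ/2)^3$. Every such map lifts to an affine map of $T^3$ commuting with $-1$.

The second double is $\RR^3/\Gamma$. Here $\Gamma$ is generated by $g(x,y,z)=(x+1,-y,z)$ and the point reflections $r_{abc}$ in the points $(a,\frac14+\frac b2,\frac c2)$, for $a,b,c\in\ZZ$. The singular points are indexed by $(a+b,c)$ modulo $2$. The translations by $(2,0,0)$, $(0,-1,0)$ and $(0,0,2)$ are the squares of $g$, $gr_{000}$ and $r_{001}r_{000}$. Together with the action on the $z$-axis, this shows that two singular points have the same class in $H_1(W;\ZZ/2)$ exactly when they have the same $c$ modulo $2$.

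So the permutation preserves this partition into two pairs. The translations by $(0,\frac12,0)$ and $(0,0,\frac12)$ and the shear $(x,y,z)\mapsto(x+2z,y,z)$ normalize $\Gamma$. They generate all eight permutations that preserve the partition.

\smallskip
(d) Let $h,h'$ be regular fibers of $W,W'$ on a common boundary component. The base groups are residually finite and the boundaries are incompressible. So each of $h,h'$ is a power of the other in the group of that component, and $h'=h^{\pm1}$. We may therefore assume that the boundary identification preserves the fibrations and is orthogonal on fibers.

Let $F,F'$ be the surfaces underlying the bases. Then $W$ is obtained from an $O(2)$ circle bundle over $F$ by identifying antipodal points in the fibers over the reflectors, and likewise for $W'$. Let $P\subset\partial F$ be the set of base points, and orient the fibers over $P$. Transport of orientations gives homomorphisms $\xi:H_1(F,P;\ZZ/2)\to\ZZ/2$ and $\xi':H_1(F',P;\ZZ/2)\to\ZZ/2$. The map $\Phi$ descends to the base orbifolds and carries $\xi$ to $\xi'$.

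A base group is a free product of a free group, one $\ZZ/2$ for each reflector arc, and one $\ZZ\times\ZZ/2$ for each reflector circle. By (P2), the conjugacy classes of involutions in its completion correspond to the reflector components. Their centralizers are the completed factors. In particular, both bases have reflectors or neither does.

\emph{Suppose there are no reflectors.} By Lemma~\ref{surfaces} below, we may identify $F$ with $F'$ relative to the boundary so that $\xi=\xi'$. The only obstruction to extending the bundle isomorphism from the boundary then lies in $H^2(F,\partial F;\ZZ_\xi)$. This group injects into $H^2(FF;\ZZ_\xi)$, since the double retracts to its other half. The image of the obstruction is the difference of the Euler classes of $WW'$ and $WW$.

The bundle $WW$ has a section, obtained by doubling a section of $W$. So its Euler class vanishes, and its completed group is $\widehat\ZZ\rtimes\widehat\pi_1(FF)$. The map $\id\cup\Phi$ identifies this with the completed group of $WW'$, respecting fibers. Divide by $h^n$ and pull back to $\pi_1(FF)$. We find that the extension $\pi_1(WW')/\langle h^n\rangle$ of $\pi_1(FF)$ by $\ZZ/n$ splits. Thus the Euler class of $WW'$ vanishes modulo every $n$, so it is zero and the isomorphism extends.

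\emph{Suppose there are reflectors.} The reflection at an endpoint of a reflector arc comes from a loop in $\partial W$, so $\Phi$ fixes it. By the description of involutions, the reflector arcs of $F$ and $F'$ join the same pairs of endpoints. Moreover $\Phi$ sends the path along each arc to the path along the corresponding arc, up to the reflection. The reflector circles also correspond, with equal values of $\xi$ and $\xi'$, because this value records whether the centralizer acts nontrivially on the fiber.

Let $F_+,F'_+$ be obtained by capping the reflector circles with discs. Dividing by the closed subgroups generated by all centralizers of involutions, we get a profinite equivalence $F_+\to F'_+$. Lemma~\ref{surfaces} gives a homeomorphism $f:F_+\to F'_+$ fixed on the boundary. Isotope it so that it carries each cap to the corresponding cap.

If $\xi$ vanishes on all reflector circles, then it descends to $F_+$ and $f^*\xi'=\xi$. Otherwise, $f^*\xi'-\xi$ still vanishes on all boundary paths and reflector circles. So it is a class in $H^1(F_+,\partial F_+;\ZZ/2)$, dual to some loop. Sliding a cap with $\xi=1$ around that loop changes $f^*\xi'$ by this class. We may thus assume $f^*\xi'=\xi$ in all cases.

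The bundle isomorphism is prescribed only over the closure $\partial_0F$ of the non-reflector part of $\partial F$. Since $\partial_0F\ne\partial F$, we have $H^2(F,\partial_0F;\ZZ_\xi)=0$. So the isomorphism extends over $F$, and it descends to $W\to W'$.
\end{proof}

The last ingredient is a relative version of the realization theorem of McCarthy--Pinkall and Gadgil--Pancholi \cite{GP}.

\begin{lemma}\label{surfaces}
Let $\Phi:F\to F'$ be a profinite equivalence of connected surfaces with nonempty boundary and base points $P\subset\partial F$. Then some homeomorphism $F\to F'$, fixed on the boundary, induces the same map as $\Phi$ on $H_1(F,P;\ZZ/2)$.
\end{lemma}

\begin{proof}
All homology has $\ZZ/2$ coefficients. We first prove the following claim. Let $C\cup F$ and $C\cup F'$ be closed surfaces, where $C,F,F'$ are connected and have the same nonempty boundary. Let $\phi$ be an isomorphism of their first homology groups that preserves intersections and commutes with the maps from $H_1(C)$. Then $\phi$ is induced by a homeomorphism fixed on $C$.

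We have $\chi(F)=\chi(F')$, and we use induction on $-\chi(F)$. If $F$ is a disc, then so is $F'$, and the claim holds because $H_1(C)$ surjects. Otherwise choose a non-separating arc $a\subset F$ and close it up by a path $\gamma\subset C$. Put $u=[a\cup\gamma]$.

The classes $u$ and $\phi(u)$ have the same intersections with $H_1(C)$, hence the same image in $H_1(C,\partial C)$. So $\phi(u)=[a'\cup\gamma]$ for a chain $a'$ in $F'$ with the same endpoints as $a$. After resolving crossings and taking band sums, we may assume that $a'$ is an embedded arc. It is non-separating, because $\phi(u)$ is not in the image of $H_1(C)$.

Since $u\cdot u=\phi(u)\cdot\phi(u)$, the bands along $a$ and $a'$ have the same twisting. So the identity of $C$ extends over these bands. Add the bands to $C$. The hypotheses persist, and the claim follows by induction.

Now we prove the lemma. If one of $F,F'$ is a disc, then both are and we are done. Otherwise let $C$ be a copy of $F$. By (P1), the map $\id\cup\Phi$ induces an isomorphism $\phi$ as in the claim. Let $f:F\to F'$ be the resulting homeomorphism. Any $\alpha\in H_1(F,P)$ can be closed up in $C$, so the class $f_*\alpha-\Phi_*\alpha\in H_1(F')$ vanishes in $C\cup F'$. This surface retracts to $F'$ by means of $f$, so $f_*\alpha=\Phi_*\alpha$.
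\end{proof}

\section{Gluing arbitrary manifolds}\label{s:all}

A \emph{$0$-surgery} removes two interior balls and glues the resulting spheres together. Recall that a closed connected $3$-manifold is a connected sum of irreducible manifolds and $S^2$-bundles over $S^1$. The irreducible summands other than $S^3$, and the number of bundles, are uniquely determined \cite[Chapter~3]{He}.

\begin{theorem}\label{rigidity}
Let $A,B$ be fillings of a closed surface $S$, with no closed components. If $(A,B)$ is balanced, then $A$ and $B$ are equivalent.
\end{theorem}

\begin{proof}
The homeomorphism $\psi$ of Lemma~\ref{covers} has three consequences.
\begin{itemize}
\item The components of $A$ and $B$ come in pairs $A_t,B_t$ with the same boundary.
\item If one of $A_t,B_t$ is orientable, then both are, and $\psi$ restricts on one sheet to an equivalence between them.
\item A two-sided simple curve in $S$ is null-homotopic in $A$ if and only if it is null-homotopic in $B$.
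\end{itemize}

Cut $A$ along disjoint discs to obtain a manifold $A'$ with incompressible boundary. By Dehn's lemma the same curves bound disjoint discs in $B$. Cutting along these gives a manifold $B'$ with the same boundary as $A'$. This boundary is incompressible in $B'$, by the loop theorem and the third consequence.

Next cut $A'$ and $B'$ along interior spheres and cap off with balls, until all components are irreducible. We can do this without creating copies of $S^3$. Call the closed components that appear the \emph{closed pieces} of $A$ and $B$. Each boundary sphere now bounds a ball. Let $A^0,B^0$ be the unions of the other bounded components.

The manifold $AB$ is obtained by $0$-surgeries from $A^0B^0$, the closed pieces of $A$ and $B$, and copies of $S^3$. The components of $A^0B^0$ are irreducible and different from $S^3$. The same description holds for the doubles. Comparing irreducible summands and cancelling the closed pieces, we find that $(A^0,B^0)$ is balanced. By Theorem~\ref{irreducible}, $A^0$ and $B^0$ are equivalent.

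Now reglue the discs. We find that $A_t$ and $B_t$ are obtained by $0$-surgeries from a common manifold $C_t$ with boundary $\partial A_t$, together with their respective closed pieces.

For a closed connected manifold $M$, let $m(M)$ be either its number of summands of a given irreducible type or its number of bundle summands. In the first case, let $a_t$ be the number of closed pieces of $A_t$ of that type. In the second, let $a_t$ be the number of surgeries used for $A_t$ minus the number of its closed pieces. Define $b_t$ in the same way for $B_t$. There is a constant $c_t$ such that
$$
m(A_tA_t)=2a_t+c_t,\qquad m(A_tB_t)=a_t+b_t+c_t,\qquad m(B_tB_t)=2b_t+c_t .
$$
Since $(A,B)$ is balanced,
$$
0=\sum_t\big(m(A_tA_t)^2+m(B_tB_t)^2-2m(A_tB_t)^2\big)=2\sum_t(a_t-b_t)^2 .
$$
So $A_t$ and $B_t$ are obtained from the same manifold by the same number of $0$-surgeries.

It remains to treat the case where both are non-orientable. Each is an interior connected sum of the components of $C_t$, the same closed pieces, and the same number of $S^2$-bundles. They can differ only in the types of the bundles and in reflections of the attaching spheres. In each sum some summand is non-orientable. Sliding an attaching ball around an orientation-reversing loop in that summand reflects the attaching sphere, or changes the type of a bundle. So $A_t$ and $B_t$ are equivalent.
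\end{proof}

\begin{cor}\label{main cor}
There is a total order on the homeomorphism classes of closed $3$-manifolds such that $AB<\max(AA,BB)$ for all inequivalent fillings $A,B$ of any closed surface. The unoriented universal pairing is positive.
\end{cor}

\begin{proof}
Let $\mathcal M$ be a nonempty finite set of homeomorphism classes. We claim that some $M\in\mathcal M$ is not of the form $AB$ with $A,B$ inequivalent and $AA,BB\in\mathcal M$.

Suppose not, and choose such a decomposition $M=A_MB_M$ for every $M$. Consider the Markov chain on $\mathcal M$ that moves from $M$ to $A_MA_M$ or to $B_MB_M$, each with probability $\frac12$. It has a nonzero stationary vector $(n_M)$ of nonnegative integers. Stationarity says that
\begin{equation}\label{stationary}
\bigsqcup_M n_M\,(A_MA_M\sqcup B_MB_M)\cong\bigsqcup_M 2n_M\,A_MB_M .
\end{equation}
In other words, the fillings $\bigsqcup n_MA_M$ and $\bigsqcup n_MB_M$ form a balanced pair. The pair remains balanced when closed components are deleted. By Theorem~\ref{rigidity}, the bounded parts of $A_M$ and $B_M$ are equivalent whenever $n_M>0$.

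Let $m$ count the components of a given homeomorphism type. For such $M$, the number $m(A_MB_M)$ is then the average of $m(A_MA_M)$ and $m(B_MB_M)$. Applying stationarity to the function $m^2$ on $\mathcal M$ shows that these two numbers are equal. So $A_M$ and $B_M$ also have the same closed components. They are therefore equivalent, and this contradiction proves the claim.

Declare an element given by the claim to be the largest in $\mathcal M$, and order the rest by induction. The required inequality then holds whenever $AA,AB,BB\in\mathcal M$. There are countably many closed $3$-manifolds, so K\"onig's lemma gives an order on all of them.

Positivity follows as in \cite[Lemma~2.5]{CFW}. Let $v=\sum a_iA_i$ be a nonempty sum, with the $A_i$ inequivalent and the $a_i$ nonzero. The largest of the doubles $A_iA_i$ differs from every $A_jA_k$ with $j\neq k$. Its coefficient in $\langle v,v\rangle$ is thus a nonempty sum of terms $|a_i|^2$.
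\end{proof}

\section{Surface defects}\label{s:def}

In this section a \emph{pair} is an oriented $3$-manifold with a properly embedded oriented surface, possibly disconnected, and a bar denotes reversal of both orientations. We form connected sums of pairs at points of a chosen component of the surface. The result does not depend on the points. Let $\tau_k$ be the pair consisting of $S^3$ and an unknotted surface of genus $k$. Summing with $\tau_k$ stabilizes the chosen component $k$ times.

Remove $k+1$ disjoint discs from $\partial D^3$, and push the interior of what remains into the ball. This gives a pair $U_k$. Its double is $\tau_k$. If instead we glue $U_k$ to a ball containing the $k+1$ discs, pushed in likewise, we obtain $\tau_0$.

\begin{prop}\label{stable}
Let $\mu_0,\mu_1$ be non-homeomorphic closed pairs with chosen components. Suppose $\mu_0\#\tau_k\cong\mu_1\#\tau_k$, preserving orientations and chosen components. Then $v=\mu_0\#U_k-\mu_1\#U_k$ is nonzero and $\langle v,v\rangle=0$.
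\end{prop}

\begin{proof}
Gluing in the ball with $k+1$ discs recovers $\mu_i$ from $\mu_i\#U_k$. So $v\ne0$. The four terms of $\langle v,v\rangle$ are the pairs
$$
\mu_i\#\tau_k\#\overline{\mu_j},\qquad i,j\in\{0,1\}.
$$
By hypothesis this pair does not depend on $i$. Since $\overline{\tau_k}\cong\tau_k$, it does not depend on $j$ either. So the four terms cancel.
\end{proof}

\begin{cor}\label{counterexample}
The universal pairing for surfaces in the $3$-ball is not positive. Neither is the pairing for surfaces in arbitrary $3$-manifolds. Both statements hold with or without orientations.
\end{cor}

\begin{proof}
By \cite{BRZ}, there is a torus knot whose exterior has two genus two Heegaard surfaces $F_0,F_1$ that are not related by any homeomorphism of the exterior. Let $T\subset S^3$ be the boundary of the exterior, with a fixed orientation. Co-orient $F_i$ towards $T$, and put $\mu_i=(S^3,T\sqcup F_i)$, with chosen component $F_i$.

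A homeomorphism $\mu_0\cong\mu_1$ would preserve $T$, which is the only component of genus one, and the side of $T$ containing the other component. So none exists, even if orientations are ignored. By the Reidemeister--Singer theorem (see \cite{Sc}), $F_0$ and $F_1$ become isotopic in the exterior after $k$ stabilizations, for some $k$. Proposition~\ref{stable} applies, and the underlying manifold of $\mu_i\#U_k$ is a ball.
\end{proof}

\begin{remark}
Proposition~\ref{stable} applies equally to any two non-homeomorphic Heegaard splittings of the same genus of a closed oriented $3$-manifold. A unitary theory with a surface defect sends $v$ to zero. Pairing with the ball containing $k+1$ discs, we see that it assigns the same number to the two splittings.
\end{remark}

\end{document}
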